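\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dg}{{\dot\gamma}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\title{Closing the Yangian of $\beta$-deformed Super-Yang--Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give all generators of the twisted Yangian symmetry of classical $\beta$-deformed $\mathcal N=4$ Super-Yang--Mills theory in closed form and prove that they obey the Yangian relations. They are the expansion coefficients of a monodromy matrix, which turns any solution of the field equations with gauge group $GL(N)$ into a family of solutions with gauge supergroup $GL(4N|4N)$. This matrix satisfies the RTT relation on shell, up to a gauge transformation which we compute. The results hold for the whole three-parameter $\gamma_i$-deformation, including the undeformed theory.
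\end{abstract}

\section{Introduction}
\label{sec:intro}

The integrability of planar $\mathcal N=4$ Super-Yang--Mills (SYM) theory, reviewed in \cite{Review}, is attributed to the Yangian of its superconformal algebra \cite{DNW}. Integrability survives the real-$\beta$-deformation \cite{LS,LM} and its three-parameter extension, the $\gamma_i$-deformation \cite{Frolov}. On the spin chain these deformations amount to a Reshetikhin twist \cite{Resh} of the R-matrix \cite{BR} and of the Yangian coproduct \cite{Ihry}.

Beisert, Garus and Rosso realised the generators of levels zero and one on the interacting fields of $\mathcal N=4$ SYM, and showed that they preserve the equations of motion and the action \cite{BGR}. Garus \cite{Garus} treated the real-$\beta$-deformed theory. He verified that its equations of motion are covariant under twisted R-symmetry generators, twisted supercharges and a twisted level-one momentum. Beisert and K\"onig \cite{BK1} extended this to the $\gamma_i$-deformation and found that only the generators uncharged under the twist lift to invariances of the action. Fishnet models \cite{BK2} and an orbifold \cite{XZ} have since been analysed along similar lines.

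These works stop at level one. Repeated commutators produce further symmetries, but the algebra so obtained is a Yangian only if the Serre relations hold. They are known for the free fields \cite{DNW} and in some subsectors of the spin chain, see e.g.\ \cite{Zwiebel}. For the interacting fields, Beisert and Garus \cite{BG} found that already the commutator of a level-zero with a level-one generator requires new bilocal gauge transformations. As far as we know, neither the Serre relations nor a formula for the higher generators have been obtained in this setting, with or without a deformation.

In this work we obtain both. For arbitrary complex values of the three deformation parameters we prove the following.
\begin{enumerate}
\item[(i)] An explicit local substitution $T(u)$ of $8\times8$ supermatrices for the fields maps solutions of the field equations to solutions. Its expansion in $1/u$ gives generators of all levels, starting with those of \cite{Garus}.
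\item[(ii)] On shell, $T(u)$ obeys the RTT relation of the twisted Yangian of $\mathfrak{gl}(4|4)$ up to an explicit gauge transformation. The latter combines with the R-matrix into a field-dependent solution of the Yang--Baxter equation.
\item[(iii)] The transfer matrices $\str T(u)$ act on the single-trace operators of the interacting classical theory and commute exactly.
\end{enumerate}
Two earlier ideas enter the construction. The gauge-covariant action of the Yangian on a superspace connection was used for Wilson lines in \cite{BMPV}. A local twistor connection modified by a field strength, of which our transformed gauge field is a relative, was introduced by Merkulov \cite{Merkulov}.

Section \ref{sec:model} sets up the field equations and their deformation. We construct $T(u)$ for the undeformed theory in section \ref{sec:mono} and derive its algebra in section \ref{sec:closure}. The twist is applied in section \ref{sec:twist}, and section \ref{sec:concl} discusses the scope of the results. Auxiliary calculations are carried out in the appendices.

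\section{Deformed $\mathcal N=4$ SYM}
\label{sec:model}

We work with complexified fields and describe them by the gauge-covariant derivatives of $\mathcal N=4$ superspace. With $a,b=1,\dots,4$ and $\eps_{12}=1$, these obey the constraints \cite{Sohnius}
\begin{gather}
\{D_{a\alpha},D_{b\beta}\}=\eps_{\alpha\beta}\phi_{ab},\qquad
\{\bar D^a_\da,\bar D^b_\db\}=\eps_{\da\db}\bar\phi^{ab},\qquad
\{D_{a\alpha},\bar D^b_\db\}=\delta_a^b\nabla_{\alpha\db},\nonumber\\
\bar\phi^{ab}=\half\kappa\,\eps^{abcd}\phi_{cd}.
\label{eq:constr}
\end{gather}
The constant $\kappa\neq0$ is a normalisation. The hypercharge rescaling
\begin{equation}
D\to sD,\qquad \bar D\to s^{-1}\bar D,\qquad \kappa\to s^{-4}\kappa
\label{eq:rescale}
\end{equation}
sets it to any value, but it will be convenient to keep it as a central variable. The Jacobi identities define the fermions $\chi,\bar\chi$ and the field strengths $f,\bar f$, and give (see Appendix A)
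\begin{align}
[D_{a\alpha},\nabla_{\beta\db}]&=\eps_{\alpha\beta}\chi_{a\db},&
[\bar D^a_\da,\phi_{bc}]&=\delta^a_b\chi_{c\da}-\delta^a_c\chi_{b\da},\nonumber\\
[\bar D^a_\da,\nabla_{\beta\db}]&=\eps_{\da\db}\bar\chi^a_\beta,&
[D_{a\alpha},\bar\phi^{bc}]&=\delta_a^b\bar\chi^c_\alpha-\delta_a^c\bar\chi^b_\alpha,
\label{eq:bianchi1}
\end{align}
\begin{align}
\{\bar D^c_\da,\chi_{b\db}\}&=\delta^c_b\bar f_{\da\db}+\half\eps_{\da\db}[\phi_{ba},\bar\phi^{ca}],\nonumber\\
\{D_{b\alpha},\bar\chi^c_\beta\}&=\delta^c_b f_{\alpha\beta}-\half\eps_{\alpha\beta}[\phi_{ba},\bar\phi^{ca}],\nonumber\\
[\nabla_{\alpha\da},\nabla_{\beta\db}]&=\eps_{\alpha\beta}\bar f_{\da\db}+\eps_{\da\db}f_{\alpha\beta}.
\label{eq:bianchi2}
\end{align}

Let $\cU$ be the associative superalgebra generated by $D,\bar D,\kappa^{\pm1}$ with the relations \eqref{eq:constr}, and let $\cA$ be its subalgebra generated by $\nabla,\phi,\chi,\bar\chi,\kappa^{\pm1}$. The constraints are equivalent to the field equations \cite{HS}. We use this theorem in the algebraic form of \cite{MS}: the equations of motion of $\mathcal N=4$ SYM are a complete set of defining relations for $\cA$. Thus $\cA$ consists of the ordered words in the fields modulo the equations of motion, which is the on-shell setting of \cite{BGR,Garus}. We write $\cC\subset\cA$ for the polynomials in $\phi,\chi,\bar\chi,f,\bar f$ and their covariant derivatives. Graded commutators with $D$ and $\bar D$ preserve $\cC$.

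To describe the deformation, assign the $SU(4)$ weight $\omega_a$ to a lower index $a$ and $-\omega_a$ to an upper one, with $\sum_a\omega_a=0$. Choose an antisymmetric complex bilinear form $\langle\,,\rangle$ on the weights. Its three parameters are those of the $\gamma_i$-deformation. The deformed single-trace action, and hence its equations of motion, follow from the undeformed ones by replacing each product of fields with
\begin{equation}
Z\star Z'=e^{i\pi\langle q,q'\rangle}\,Z\cdot Z',
\label{eq:star}
\end{equation}
where $q,q'$ are the weights of $Z,Z'$ \cite{LM,Frolov,BR}. The theory of \cite{Garus} has $\Phi_i\propto\phi_{i4}$ and
\begin{equation}
\langle\omega_1,\omega_2\rangle=\langle\omega_2,\omega_3\rangle=\langle\omega_3,\omega_1\rangle=\beta\in\mathbb R .
\label{eq:beta}
\end{equation}
Accordingly, the deformed on-shell algebra $\tilde\cA$ is the vector space $\cA$ with the product $\cdot$ defined by \eqref{eq:star}, where $\star$ is the product of $\cA$. We can therefore postpone the deformation until section \ref{sec:twist}.

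\section{A monodromy matrix for the fields}
\label{sec:mono}

Split the supertwistor space as $\mathbb C^{4|4}=U\oplus W\oplus V$. The even subspaces $U$ and $V$ carry an undotted and a dotted index, and the odd subspace $W$ carries an $SU(4)$ index. We denote by $\Mat(\cU)$ the $8\times8$ supermatrices over $\cU$, multiplied as ordinary matrices. An odd element $Z\in\cU$ is identified with $\diag(Z,-Z,Z)$, so that $\Mat(\cU)$ is the graded tensor product of $\mathrm{End}(\mathbb C^{4|4})$ and $\cU$. Rows will be labelled $(\alpha,a,\da)$ and columns $(\gamma,c,\dg)$.

Using commuting spinors $\lambda^{a\alpha}$ and $\bar\lambda_a^\da$, we set
\begin{align}
\cD&=\lambda^{a\alpha}D_{a\alpha},& \lambda^a_\beta&=\lambda^{a\alpha}\eps_{\alpha\beta},& M^{ab}&=\lambda^a_\beta\lambda^{b\beta},& \Phi&=\half M^{ab}\phi_{ab},\nonumber\\
\bar\cD&=\bar\lambda_a^\da\bar D^a_\da,& \bar\lambda_{a\db}&=\bar\lambda_a^\da\eps_{\da\db},& \bar M_{ab}&=\bar\lambda_{a\db}\bar\lambda_b^\db,& \bar\Phi&=\half\bar M_{ab}\bar\phi^{ab},
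\end{align}
and $p^{\alpha\da}=\lambda^{a\alpha}\bar\lambda_a^\da$. The first line of \eqref{eq:constr} then reads $\cD^2=\Phi$, $\bar\cD^2=\bar\Phi$ and $\{\cD,\bar\cD\}=p^{\alpha\da}\nabla_{\alpha\da}$. The spectral parameter $u\neq\pm\half$ enters through
\begin{equation}
x=\frac1{u-\half},\qquad y=\frac1{u+\half},\qquad \rho=\frac yx=1-y=\frac1{1+x},\qquad x-y=xy .
\label{eq:xy}
\end{equation}
We define $T=T(u)$ by $T\kappa=\rho\kappa$ and
\begin{equation}
T\cD=\begin{pmatrix}\cD& x\lambda^b_\alpha\phi_{bc}& x\lambda^b_\alpha\chi_{b\dg}\\ \lambda^{a\gamma}&-\cD&0\\ 0&0&\cD\end{pmatrix},\qquad
T\bar\cD=\begin{pmatrix}\bar\cD&0& y\bar\lambda_{b\dg}\bar\chi^b_\alpha\\ 0&-\bar\cD&-y\bar\lambda_{b\dg}\bar\phi^{ba}\\ 0&\bar\lambda_c^\da&\bar\cD\end{pmatrix}.
\label{eq:T}
\end{equation}
The constant lower-triangular parts of these matrices will be called $\Lambda$ and $\bar\Lambda$.

Our first claim is that \emph{the matrices \eqref{eq:T} obey the constraints \eqref{eq:constr} with $\kappa$ replaced by $\rho\kappa$, so that $T(u)$ extends to an algebra homomorphism $\cU\to\Mat(\cU)$.} To prove it we compute the squares. From \eqref{eq:bianchi1}, $\lambda^b_\alpha\phi_{bc}=\{\cD,D_{c\alpha}\}$, $\lambda^b_\alpha\chi_{b\dg}=[\cD,\nabla_{\alpha\dg}]$ and their conjugates we get
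\begin{align}
(T\cD)^2&=\begin{pmatrix}(1+x)\Phi&-x[D_{c\alpha},\Phi]&-x[\nabla_{\alpha\dg},\Phi]\\ 0&\delta^a_c\Phi+xM^{ba}\phi_{bc}&-x[\bar D^a_\dg,\Phi]\\ 0&0&\Phi\end{pmatrix},
\label{eq:Tphi}\\
(T\bar\cD)^2&=\begin{pmatrix}\bar\Phi&-y[D_{c\alpha},\bar\Phi]&-y[\nabla_{\alpha\dg},\bar\Phi]\\ 0&\delta^a_c\bar\Phi-y\bar M_{bc}\bar\phi^{ba}&-y[\bar D^a_\dg,\bar\Phi]\\ 0&0&(1-y)\bar\Phi\end{pmatrix}.
\label{eq:Tphibar}
\end{align}
These depend on the spinors only through $M$ and $\bar M$, and do so linearly. Hence the first two constraints hold, and the right-hand sides define $\half M^{ab}T\phi_{ab}$ and $\half\bar M_{ab}T\bar\phi^{ab}$.

To compare them, regard $\bar M$ as an arbitrary antisymmetric matrix and put $M^{cd}=\half\kappa\,\eps^{abcd}\bar M_{ab}$. Then $\bar\Phi=\Phi$, and \eqref{eq:dual} gives $\bar M_{bc}\bar\phi^{ba}=\delta^a_c\Phi-M^{ba}\phi_{bc}$. By \eqref{eq:xy}, each block of \eqref{eq:Tphibar} is now $\rho$ times the corresponding block of \eqref{eq:Tphi}. This is the last constraint, with $\rho\kappa$ in place of $\kappa$.

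It remains to show that $\{T\cD,T\bar\cD\}$ is a linear function of $p$. Its diagonal blocks equal $p^{\beta\db}\nabla_{\beta\db}$, its $(V,U)$ block is $p^{\gamma\da}$, and the other two lower blocks vanish. The $(U,W)$ and $(W,V)$ blocks are
\begin{align}
x\lambda^b_\alpha\bigl([\bar\cD,\phi_{bc}]+\chi_{b\db}\bar\lambda_c^\db\bigr)&=x\,p^{\beta\db}\eps_{\beta\alpha}\chi_{c\db},\nonumber\\
y\bar\lambda_{b\dg}\bigl([\cD,\bar\phi^{ba}]+\lambda^{a\beta}\bar\chi^b_\beta\bigr)&=y\,p^{\beta\db}\eps_{\db\dg}\bar\chi^a_\beta .
\end{align}
By \eqref{eq:bianchi2}, the corner block $(U,V)$ is
\begin{align}
&x\lambda^b_\alpha\{\bar\cD,\chi_{b\dg}\}+y\bar\lambda_{c\dg}\{\cD,\bar\chi^c_\alpha\}-xy\,\lambda^b_\alpha\bar\lambda_{c\dg}\,\phi_{ba}\bar\phi^{ca}\nonumber\\
&\quad=p^{\beta\db}\bigl(x\eps_{\beta\alpha}\bar f_{\db\dg}+y\eps_{\db\dg}f_{\beta\alpha}\bigr)
+\lambda^b_\alpha\bar\lambda_{c\dg}\Bigl(\half(x-y)[\phi_{ba},\bar\phi^{ca}]-xy\,\phi_{ba}\bar\phi^{ca}\Bigr).
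\end{align}
Since $x-y=xy$, the last bracket equals $-\half xy\{\phi_{ba},\bar\phi^{ca}\}$. By \eqref{eq:dual} this is $-\tfrac14xy\,\delta^c_b\,\phi\bar\phi$, where $\phi\bar\phi:=\phi_{ef}\bar\phi^{ef}$. So the corner block is linear in $p$ too, and the claim is proved. We read off
\begin{equation}
T\nabla_{\beta\db}=\begin{pmatrix}\nabla_{\beta\db}& x\eps_{\beta\alpha}\chi_{c\db}& x\eps_{\beta\alpha}\bar f_{\db\dg}+y\eps_{\db\dg}f_{\beta\alpha}-\tfrac14xy\,\eps_{\beta\alpha}\eps_{\db\dg}\,\phi\bar\phi\\ 0&\nabla_{\beta\db}& y\eps_{\db\dg}\bar\chi^a_\beta\\ \delta_\beta^\gamma\delta_\db^\da&0&\nabla_{\beta\db}\end{pmatrix}.
\label{eq:Tnabla}
\end{equation}
The fermions $T\chi$ and $T\bar\chi$ are the commutators of \eqref{eq:T} with \eqref{eq:Tnabla}.

No uncommuted $D$ or $\bar D$ appears in the transformed component fields. Hence $T$ maps $\cA$ to $\Mat(\cA)$ and $\cC$ to $\Mat(\cC)$. Inserting any solution of the $GL(N)$ field equations, we obtain a solution with values in $\mathfrak{gl}(4N|4N)$, and the rescaling \eqref{eq:rescale} with $s^4=\rho$ restores the original $\kappa$. This holds at every finite $N$.

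\section{Closing the algebra}
\label{sec:closure}

Take two copies of $\mathbb C^{4|4}$, with spectral parameters $u$ and $v$. We let $x_1,y_1$ and $x_2,y_2$ be the corresponding values of \eqref{eq:xy}, and put $w=u-v$. The expression $T_1T_2Z$ means that $T(v)$ is applied to $Z$, and $T(u)$ is then applied to every entry of the result. Tensor products are graded and $\PP$ is the graded permutation. The Yangian of $\mathfrak{gl}(4|4)$ is defined by the relation $RT_1T_2=T_2T_1R$ with $R=w-\PP$ \cite{Nazarov}.

To state the version of this relation that holds on the fields, introduce
\begin{equation}
\mathsf N=\begin{pmatrix}0&D_{c\alpha}&\nabla_{\alpha\dg}\\0&0&\bar D^a_\dg\\0&0&0\end{pmatrix},\qquad
[\mathsf N_1,\mathsf N_2]=F^+_{12}+F^-_{12}+(\text{terms from }\{D,\bar D\}=\nabla).
\label{eq:N}
\end{equation}
The commutator is evaluated with \eqref{eq:constr}, \eqref{eq:bianchi1} and \eqref{eq:bianchi2}. The matrix $F^+_{12}$ collects the terms with $\phi,\chi,\bar f$, and $F^-_{12}$ those with $\bar\phi,\bar\chi,f$. Our second claim is that \emph{for every $Z\in\cU$}
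\begin{equation}
\cR\;(T_1T_2Z)=(T_2T_1Z)\;\cR,
\label{eq:RTT}
\end{equation}
\emph{where}
\begin{equation}
\cR=w-\PP-w\,x_1x_2F^+_{12}-w\,y_1y_2F^-_{12}+\tfrac14w(1-w)\,x_1x_2y_1y_2\,F^+_{12}F^-_{12}.
\label{eq:R}
\end{equation}
For $w\neq\pm1$ the matrix $\cR$ is invertible, so the two orders of transformation give gauge-equivalent solutions.

Both $T_1T_2$ and $T_2T_1$ are homomorphisms, and they agree on $\kappa$. It therefore suffices to show that
\begin{equation}
E=\cR\,(T_1T_2\cD)-(T_2T_1\cD)\,\cR,\qquad \bar E=\cR\,(T_1T_2\bar\cD)-(T_2T_1\bar\cD)\,\cR
\end{equation}
vanish. These are matrices over $\cC$. We will use a grading: give $D,\bar D$ dimension $\half$, and give the block $(i,j)$ the \emph{height} $h_i-h_j$, where $h_U=\half$, $h_W=0$, $h_V=-\half$. Heights add in tensor products. In $\cR$ the dimension of each entry equals its height, and in $E,\bar E$ it exceeds the height by $\half$. As the height is at most $2$, only dimensions up to $\tfrac52$ occur. We begin with the last term of \eqref{eq:R} omitted. The field-independent parts of $E,\bar E$ vanish because $R$ commutes with $\Lambda_1+\Lambda_2$ and $\bar\Lambda_1+\bar\Lambda_2$.

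\paragraph{Terms linear in the fields.}
These can be tested on solutions of the free theory, for which we use differential forms on superspace. Let $A$ be the connection and $F=\dd A=F^++F^-$ its curvature, split as in \eqref{eq:N}. In Appendix B we remove the constant parts of \eqref{eq:T} and \eqref{eq:Tnabla} by a change of frame that commutes with $R$. In the new frame, and to first order,
\begin{equation}
TA=A-\iota_J\bigl(xF^++yF^-\bigr).
\label{eq:TA}
\end{equation}
Here $J$ is the matrix of superconformal vector fields. It preserves the span of the $D$ and the span of the $\bar D$, and obeys $[J_1,J_2]=(J_1-J_2)\PP$. The appendix also shows that $F^-$ and $\dd F^-$ have no leg along $D$, while $F^+$ and $\dd F^+$ have none along $\bar D$.

With $L_J$ the Lie derivative, the curvature of \eqref{eq:TA} is $F-xL_JF+(x-y)\,\dd\iota_JF^-$. The last term equals $(x-y)(L_JF^--\iota_J\dd F^-)$, so it has no leg along $D$. Writing $\iota_k,L_k$ for $\iota_{J_k},L_{J_k}$, we find along $D$
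\begin{equation}
T_1T_2A=A-x_1\iota_1F-x_2\iota_2F+x_1x_2\,\iota_2L_1F,
\end{equation}
and the same with $1\leftrightarrow2$ for $T_2T_1A$. Now use $\PP\,\iota_2L_1F=\iota_1L_2F\,\PP$ and $x_2-x_1=wx_1x_2$. Along $D$ this gives
\begin{align}
R\,(T_1T_2A)-(T_2T_1A)\,R&=(x_2-x_1)(\iota_1F-\iota_2F)\,\PP+wx_1x_2(\iota_2L_1-\iota_1L_2)F\nonumber\\
&=wx_1x_2\bigl(\iota_{[J_1,J_2]}+\iota_2L_1-\iota_1L_2\bigr)F\nonumber\\
&=-wx_1x_2\,\dd\bigl(F(J_1,J_2)\bigr),
\label{eq:linear}
\end{align}
where the last step is Cartan's formula with $\dd F=0$. In this frame $F^\pm_{12}=F^\pm(J_1,J_2)$. The function $F^-(J_1,J_2)$ is annihilated by $D$, by the properties of $F^-$ and $J$ listed above. So \eqref{eq:linear} is exactly $\dd\cR$ along $D$, and the linear part of $E$ vanishes. The argument for $\bar E$ is the same, with $F^+\leftrightarrow F^-$ and $x\leftrightarrow y$, since $y_2-y_1=wy_1y_2$.

\paragraph{Nonlinear terms.}
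What is left of $E,\bar E$ contains at least two fields, so it has dimension $2$ or $\tfrac52$. These terms are restricted by section \ref{sec:mono}. Indeed,
\begin{equation}
E\,(T_1T_2\cD)+(T_2T_1\cD)\,E=\half M^{ab}\bigl(\cR\,(T_1T_2\phi_{ab})-(T_2T_1\phi_{ab})\,\cR\bigr),
\end{equation}
and the other constraints give analogous identities. Let $e,\bar e$ be the parts of $E,\bar E$ of the lowest dimension present, and let $\Lambda=\Lambda_1+\Lambda_2$, $\bar\Lambda=\bar\Lambda_1+\bar\Lambda_2$. The lowest-dimensional parts of the identities read
\begin{gather}
\{\Lambda,e\}=\half M^{ab}n_{ab},\qquad \{\bar\Lambda,\bar e\}=\half\bar M_{ab}\bar n^{ab},\qquad \{\Lambda,\bar e\}+\{\bar\Lambda,e\}=p^{\alpha\da}n_{\alpha\da},\nonumber\\
\bar n^{ab}=\half\rho(u)\rho(v)\kappa\,\eps^{abcd}n_{cd},
\label{eq:cocycle}
\end{gather}
for some matrices $n,\bar n$ independent of $\lambda,\bar\lambda$.

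Appendix C solves these linear conditions. At height $\tfrac32$ every solution has the form $e=[\Lambda,k]$, $\bar e=[\bar\Lambda,k]$ with a unique $k$ of height $2$. At height $2$ the only solution is zero. Adding $k$ to $\cR$ therefore cancels the terms of dimension $2$, and those of dimension $\tfrac52$ then vanish automatically.

The matrix $k$ lies in the block $(UU,VV)$ and is quadratic in the scalars. Being unique, it is Lorentz and $SU(4)$ invariant. It is thus a multiple of $\eps_{\alpha\beta}\eps_{\da\db}\,\phi\bar\phi$, that is, of $F^+_{12}F^-_{12}$. A single matrix element, evaluated in Appendix D, fixes the coefficient to the value in \eqref{eq:R}. This completes the proof of \eqref{eq:RTT}.

\paragraph{Yang--Baxter equation.}
Three transformations can be reordered in two ways, and these agree:
\begin{equation}
\cR_{23}\,(T_2\cR_{13})\,\cR_{12}=(T_3\cR_{12})\,\cR_{13}\,(T_1\cR_{23}).
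\label{eq:YBE}
\end{equation}
By \eqref{eq:RTT}, both sides intertwine $T_1T_2T_3\nabla$ with $T_3T_2T_1\nabla$. Their field-independent parts coincide by the Yang--Baxter equation for $R$. If the difference were nonzero, its part of lowest dimension would have positive height. It would also commute with the constant part of $T_1T_2T_3(\nabla_{1\dot1}+\nabla_{2\dot2})$. That constant matrix is the lowering operator of an $\mathfrak{sl}(2)$ whose weight is twice the height. In a finite-dimensional representation the lowering operator annihilates no vector of positive weight, so the difference vanishes.

\section{Twisted Yangian}
\label{sec:twist}

We now switch on the deformation. Give the basis vectors of $W$ the weights $\omega_a$, and those of $U$ and $V$ weight zero. We say that a matrix $Y$ has charge $q$ if its entry $Y_{ij}$ has weight $q-\omega_i+\omega_j$. By \eqref{eq:T}, $TZ$ has charge $q$ when $Z$ has weight $q$, and $\cR$ has charge zero. For a matrix of charge $q$, on one or several copies of $\mathbb C^{4|4}$, define
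\begin{equation}
\Theta(Y)_{ij}=e^{i\pi(\langle\omega_i+\omega_j,q\rangle+\langle\omega_i,\omega_j\rangle)}\,Y_{ij}.
\end{equation}
Antisymmetry of $\langle\,,\rangle$ gives
\begin{align}
&\langle\omega_i+\omega_j,q\rangle+\langle\omega_i,\omega_j\rangle+\langle\omega_j+\omega_k,q'\rangle+\langle\omega_j,\omega_k\rangle-\langle q-\omega_i+\omega_j,\,q'-\omega_j+\omega_k\rangle\nonumber\\
&\qquad=\langle\omega_i+\omega_k,q+q'\rangle+\langle\omega_i,\omega_k\rangle-\langle q,q'\rangle,
\end{align}
and therefore
\begin{equation}
\Theta(Y)\cdot\Theta(Y')=e^{-i\pi\langle q,q'\rangle}\,\Theta(Y\star Y').
\label{eq:Theta}
\end{equation}
It follows that
\begin{equation}
\tilde T(u)Z:=\Theta\bigl(T(u)Z\bigr)
\end{equation}
satisfies $\tilde T(Z\cdot Z')=\tilde TZ\cdot\tilde TZ'$. So $\tilde T$ is a homomorphism $\tilde\cA\to\Mat(\tilde\cA)$, and it maps solutions of the deformed equations to solutions of the deformed equations.

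Let $\cF$ be the diagonal matrix on two copies of $\mathbb C^{4|4}$ with entries $e^{i\pi\langle\omega_{i_1},\omega_{i_2}\rangle}$. In $\tilde T_1\tilde T_2Z$, the phase of the first space is evaluated on the weight $q-\omega_{i_2}+\omega_{j_2}$. The total exponent then differs from that of $\Theta$ on the product space by $\langle\omega_{j_1},\omega_{j_2}\rangle-\langle\omega_{i_1},\omega_{i_2}\rangle$. Hence
\begin{equation}
\tilde T_1\tilde T_2Z=\cF^{-1}\Theta(T_1T_2Z)\,\cF,\qquad \tilde T_2\tilde T_1Z=\cF\,\Theta(T_2T_1Z)\,\cF^{-1}.
\end{equation}
Applying $\Theta$ to \eqref{eq:RTT} and using \eqref{eq:Theta}, we arrive at the main result,
\begin{equation}
\tilde\cR\cdot(\tilde T_1\tilde T_2Z)=(\tilde T_2\tilde T_1Z)\cdot\tilde\cR,\qquad \tilde\cR=\cF\,\Theta(\cR)\,\cF,\qquad Z\in\tilde\cA .
\label{eq:main}
\end{equation}
The field-independent part of $\tilde\cR$ is $\tilde R=w\cF^2-\PP$, the twisted R-matrix of \cite{Resh,BR}. It obeys the Yang--Baxter equation, and the twist does not affect the constant part of \eqref{eq:Tnabla}. The proof of \eqref{eq:YBE} therefore applies to $\tilde\cR$ unchanged.

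\paragraph{Generators.}
Conjugate $\tilde T$ by the matrix $\Gamma$ of Appendix B at $\theta=\bar\theta=0$. This removes the constant entry of \eqref{eq:Tnabla} and preserves $\tilde R$. Then expand
\begin{equation}
\tilde T_{ij}(u)=\delta_{ij}K_i+\sum_{r\geq1}u^{-r}\,t^{(r)}_{ij},\qquad K_iZ=e^{2\pi i\langle\omega_i,q\rangle}Z .
\end{equation}
The homomorphism property says that each $t^{(r)}_{ij}$ preserves the equations of motion when it acts on products through the coproduct $\Delta\tilde T_{ij}=\sum_k\tilde T_{ik}\otimes\tilde T_{kj}$. This is statement (i).

At order $u^{-1}$, equation \eqref{eq:TA} is exact, and the $t^{(1)}_{ij}$ act on single fields as the gauge-covariant superconformal generators dressed by phases. Their coproduct is $K_i\otimes t^{(1)}_{ij}+t^{(1)}_{ij}\otimes K_j$. After division by $(K_iK_j)^{1/2}$ it takes the form $\mathbb K\otimes J+J\otimes\mathbb K^{-1}$ of \cite{Garus}. The only level-zero generator that acts on $\kappa$ is the hypercharge. At order $u^{-2}$, the block $(U,V)$ is a level-one momentum, up to the usual products of level-zero generators. The term $\phi\bar\phi$ in \eqref{eq:Tnabla} is its nonlinear action on the gauge field, which has the form found in \cite{BGR,Garus}.

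\paragraph{Relations.}
With $\tilde r=\tilde\cR-\tilde R$, equation \eqref{eq:main} reads
\begin{equation}
\tilde R\,(\tilde T_1\tilde T_2Z)-(\tilde T_2\tilde T_1Z)\,\tilde R=(\tilde T_2\tilde T_1Z)\cdot\tilde r-\tilde r\cdot(\tilde T_1\tilde T_2Z).
\label{eq:modes}
\end{equation}
The left-hand side generates all defining relations of the twisted Yangian, including those between level-one generators which make up the Serre relations. The right-hand side only attaches fields to the two ends of the transformed word. This gives statement (ii). In the undeformed theory the leading term is the familiar gauge transformation with parameter $F(J_1,J_2)$ in the commutator of two covariant superconformal generators. The next terms combine such a gauge transformation with a level-zero generator, as do the bilocal gauge transformations of \cite{BG}.

\paragraph{Commuting charges.}
Single-trace operators are elements of $\cC$, with the deformed product, modulo graded commutators. Since $\tilde T$ is a homomorphism,
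\begin{equation}
\mathsf t(u)\,\tr Z=\tr\str\tilde T(u)Z
\end{equation}
is well defined on them. The matrix $\tilde r$ raises the height, so $\tilde\cR$ is invertible over $\cC$ whenever $\tilde R$ is invertible. The conjugation by $\tilde\cR$ drops out of the combined trace, and \eqref{eq:main} gives
\begin{equation}
[\mathsf t(u),\mathsf t(v)]=0
\end{equation}
for generic $u,v$, and hence for all $u,v$ by rationality. This is statement (iii). The rescaling \eqref{eq:rescale} commutes with $\tilde T$ up to conjugation by $\diag(1,s,1)$, so it commutes with $\mathsf t(u)$. The same conclusion therefore holds at fixed $\kappa$.

As an example, take the deformation \eqref{eq:beta}. By \eqref{eq:Tphi} the matrix $\tilde T\phi_{12}$ is triangular, and its diagonal gives
\begin{equation}
\mathsf t(u)\,\tr\phi_{12}^L=4\sin^2(\pi\beta L)\left(\frac{u+\half}{u-\half}\right)^{L}\tr\phi_{12}^L .
\end{equation}
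Apart from the sine, the coefficient of $u^{-r}$ is a polynomial of degree $r$ in $L$. For non-integer $\beta$ the commuting charges are thus linearly independent.

\section{Comments and conclusions}
\label{sec:concl}

We have shown that the nonlocal symmetries of the deformed field equations found in \cite{Garus,BK1} are the first terms of one monodromy matrix, and that this matrix obeys the relations of the twisted Yangian up to the gauge transformation $\tilde\cR$. Setting the deformation to zero gives the same statements for the generators of \cite{BGR}.

The construction also gives the symmetry a meaning at finite $N$. A single level-one generator depends on the order of the factors in a word, so it does not act on $N\times N$ matrices. The full matrix $\tilde T(u)$ does act on them, at the price of enlarging the gauge group.

Our statements are on shell. This is unavoidable for the algebra relations, as the supersymmetry transformations already close only on shell. We have not extended the off-shell identities of \cite{BGR,Garus} to higher levels, and we make no claim about the invariance of the action, so the restriction found in \cite{BK1} is unaffected. We have also not imposed reality conditions on the transformed solutions.

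Finally, the analysis is classical. It would be interesting to know whether \eqref{eq:T} and \eqref{eq:R} admit loop corrections that preserve \eqref{eq:main}, and whether they have a finite limit in the fishnet regime of \cite{BK2}, where the deformation parameters become large and imaginary.

\section*{Appendix A: Bianchi identities}

The Jacobi identity for $\bar D^a_\da$, $D_{b\beta}$, $D_{c\gamma}$ is
\begin{equation}
\eps_{\beta\gamma}[\bar D^a_\da,\phi_{bc}]+\delta^a_c[D_{b\beta},\nabla_{\gamma\da}]+\delta^a_b[D_{c\gamma},\nabla_{\beta\da}]=0 .
\end{equation}
Taking $a=c\neq b$ shows that $[D_{b\beta},\nabla_{\gamma\da}]$ is proportional to $\eps_{\beta\gamma}$. The first line of \eqref{eq:bianchi1} follows, and the second is its conjugate.

Next write $\{\bar D^e_\db,\chi_{c\da}\}=S^e_{c,\db\da}+\eps_{\db\da}Y^e_c$, with $S$ symmetric in its spinor indices. Evaluate $[\{\bar D^e_\db,\bar D^a_\da\},\phi_{bc}]=\eps_{\db\da}[\bar\phi^{ea},\phi_{bc}]$ using \eqref{eq:bianchi1}, and contract $a$ with $b$. The symmetric and antisymmetric parts are
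\begin{equation}
4S^e_c=\delta^e_cS^a_a,\qquad 2Y^e_c+\delta^e_cY^a_a=[\phi_{ca},\bar\phi^{ea}].
\end{equation}
Since $[\phi_{ca},\bar\phi^{ca}]=0$, we have $Y^a_a=0$, which gives the first line of \eqref{eq:bianchi2}. The second line is its conjugate. The third follows from $[\{\cD,\bar\cD\},\nabla]=\{\cD,[\bar\cD,\nabla]\}+\{\bar\cD,[\cD,\nabla]\}$.

We also use an identity for antisymmetric matrices $B,C$ and their duals $\bar B,\bar C$, defined as in \eqref{eq:constr}:
\begin{equation}
B_{ba}\bar C^{ca}+\bar B^{ca}C_{ba}=\half\delta^c_b\,B_{ef}\bar C^{ef}.
\label{eq:dual}
\end{equation}
It follows by expressing $C$ through $\bar C$ in the second term and expanding the product of two $\eps$-symbols. The entries need not commute, since $B$ always stands to the left of $C$.

\section*{Appendix B: Superconformal vector fields}

Complexified superspace is an open subset of the space of flags $\mathbb C^{2|0}\subset\mathbb C^{2|4}\subset\mathbb C^{4|4}$, see \cite{HH}. We use the coset representative and flat derivatives
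\begin{equation}
\Gamma=\begin{pmatrix}1&0&0\\-\theta&1&0\\X&\bar\theta&1\end{pmatrix},\qquad
D^0_{a\alpha}=\frac{\partial}{\partial\theta^{a\alpha}}+\bar\theta^\da_a\frac{\partial}{\partial X^{\da\alpha}},\qquad
\bar D^{0a}_\da=\frac{\partial}{\partial\bar\theta^\da_a}.
\end{equation}
They satisfy $\Gamma^{-1}\cD^0\Gamma=\cD^0+\Lambda$ and $\Gamma^{-1}\bar\cD^0\Gamma=\bar\cD^0+\bar\Lambda$. The conjugation $Y\mapsto\Gamma Y\Gamma^{-1}$ therefore removes the constant parts of \eqref{eq:T} and \eqref{eq:Tnabla}. The product $\Gamma_1\Gamma_2$ commutes with $R$.

Let $\mathsf N^0$ be the matrix $\mathsf N$ built from flat derivatives, and set $J=\Gamma\mathsf N^0\Gamma^{-1}$ with all derivatives placed on the right. For strictly lower-triangular $Y$, the vector field $\str(Y\mathsf N^0)$ sends $\Gamma$ to $\Gamma Y$. Left multiplication by $G\in\mathfrak{gl}(4|4)$ is therefore generated by $\str(\Gamma^{-1}G\Gamma\,\mathsf N^0)=\str(GJ)$. The generators of a left action form an anti-homomorphism of the Lie superalgebra, which in matrix form is $[J_1,J_2]=(J_1-J_2)\PP$. The directions $D$ move the small plane of the flag while fixing the large one, and the directions $\bar D$ do the converse. Both spans are thus preserved by $J$.

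The curvature $F$ is the graded commutator of covariant derivatives with the torsion term $\{D,\bar D\}=\nabla$ subtracted. The terms of \eqref{eq:T} and \eqref{eq:Tnabla} linear in the fields are $xF^+(\,\cdot\,,\mathsf N)+yF^-(\,\cdot\,,\mathsf N)$. Conjugating with $\Gamma$ gives \eqref{eq:TA}.

By definition $F^-$ has no leg along $D$. The only components of $\dd F^-$ with such a leg that do not vanish trivially are those along $(D,\bar D,\bar D)$, $(D,\bar D,\nabla)$ and $(D,\nabla,\nabla)$. To first order in the fields, the first two vanish by the formulae for $[D,\bar\phi]$ and $\{D,\bar\chi\}$ in \eqref{eq:bianchi1} and \eqref{eq:bianchi2}. The third is proportional to $[D,f]$. At this order $[\{D_{a\alpha},D_{b\beta}\},\bar\chi^c_\gamma]=0$, which reads
\begin{equation}
\delta^c_b[D_{a\alpha},f_{\beta\gamma}]+\delta^c_a[D_{b\beta},f_{\alpha\gamma}]=0 .
\end{equation}
Choosing $c=b\neq a$ gives $[D,f]=0$. The statements for $F^+$ are conjugate to these.

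\section*{Appendix C: Solutions of the consistency conditions}

We solve \eqref{eq:cocycle} for $e$ linear in $\lambda$ and $\bar e$ linear in $\bar\lambda$. The fields in the entries play no role here. Recall that on one copy of $\mathbb C^{4|4}$ the matrix $\Lambda$ occupies the block $(W,U)$ and $\bar\Lambda$ the block $(V,W)$.

\subsection*{Height $2$}
Here $e=e_{\alpha\da,\beta\db}(\lambda)$ lies in the corner block of both spaces. For $\lambda^{a\alpha}=\xi^a\pi^\alpha$ we have $M=0$, so the first condition gives $\pi^\alpha e_{\alpha\da,\beta\db}=\pi^\beta e_{\alpha\da,\beta\db}=0$. Thus $e$ is proportional to $\pi_\alpha\pi_\beta$. As $e$ is linear in $\pi$, it vanishes. Such $\lambda$ span all spinors, so $e=0$. The second condition gives $\bar e=0$ in the same way.

\subsection*{Height $\frac12$ on one space}
This case is needed for the next one. Let $e$ have the blocks $e'$ in $(U,W)$ and $e''$ in $(W,V)$, and similarly for $\bar e$.

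The $(U,U)$ block of $\{\bar\Lambda,\bar e\}$ is zero. By the last condition in \eqref{eq:cocycle}, so is that of $\{\Lambda,e\}$. This says $e'_{\alpha a}(\lambda)\lambda^{a\beta}=0$ for all $\lambda$, and comparing the coefficients of $\lambda^{b1}\lambda^{a2}$ gives $e'=0$. The $(V,V)$ blocks give $\bar e''=0$ in the same way.

The diagonal blocks of the mixed condition are now $\bar e'\Lambda$, $\Lambda\bar e'+e''\bar\Lambda$ and $\bar\Lambda e''$. The first and the last are linear functions of $p$ only if $\bar e'=k'\bar\Lambda$ and $e''=\Lambda k$ for constant corner matrices $k,k'$. The middle one is then $\Lambda(k+k')\bar\Lambda$. Take $\lambda^{a\alpha}$ supported on $a=1$ and $\bar\lambda_c^\da$ supported on $c=2$, so that $p=0$. This forces $k'=-k$. Hence $e=[\Lambda,k]$ and $\bar e=[\bar\Lambda,k]$, with $k$ uniquely determined.

\subsection*{Height $\frac32$ on two spaces}
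Now $e,\bar e$ have parts of heights $(\half,1)$ and $(1,\half)$ in the two spaces. The $(0,1)$ component of \eqref{eq:cocycle} involves only the first part and $\Lambda_1,\bar\Lambda_1$. By the previous case this part is $[\Lambda_1,k]$, $[\bar\Lambda_1,k]$ for a unique $k$ of height $(1,1)$. Likewise the second part is $[\Lambda_2,k']$, $[\bar\Lambda_2,k']$.

The pair $[\Lambda,k]$, $[\bar\Lambda,k]$ itself solves \eqref{eq:cocycle}, because $\Lambda^2=\bar\Lambda^2=0$ and $\{\Lambda,\bar\Lambda\}$ is linear in $p$. Subtracting it leaves the solution $[\Lambda_2,k'-k]$, $[\bar\Lambda_2,k'-k]$. In the block $(W,V)$ of the first space and $(U,W)$ of the second, the left-hand side of the mixed condition is then $\pm\Lambda_1(k'-k)\bar\Lambda_2$. The choice of spinors made above gives $k'=k$, as required.

\section*{Appendix D: The quadratic term of the R-matrix}

We write matrices on the two spaces in nested form, with space 1 outermost. Reversing the nesting multiplies an entry by $(-1)^{|i_1||i_2|+|j_1||j_2|}$. From \eqref{eq:N},
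\begin{equation}
(F^+_{12})_{\alpha\beta,ab}=\eps_{\alpha\beta}\phi_{ab},\qquad
(F^-_{12})^{ab}{}_{\da\db}=-\eps_{\da\db}\bar\phi^{ab},\qquad
(F^+_{12}F^-_{12})_{\alpha\beta,\da\db}=-\eps_{\alpha\beta}\eps_{\da\db}\,\phi\bar\phi .
\end{equation}
Let $\zeta$ be the unknown coefficient of $F^+_{12}F^-_{12}$ in $\cR$. We evaluate $E=0$ on constant commuting scalars, with all other fields zero. In this case $\phi_{bc}\bar\phi^{ac}=\tfrac14\delta^a_b\,\phi\bar\phi$ by \eqref{eq:dual}. We take the entry with rows $(a,\beta)$ and columns $(\da,\db)$.

In $\cR\,(T_1T_2\cD)$ only the term $w$ of $\cR$ contributes. It multiplies $x_2$ times the $(a,\da)$ entry of $\lambda^b_\beta T_1\chi_{b\db}=[T_1\cD,T_1\nabla_{\beta\db}]$. That entry is $\lambda^{a\alpha}$ times the corner of \eqref{eq:Tnabla}, and the result is
\begin{equation}
-\tfrac14w\,x_1y_1x_2\;\lambda^a_\beta\,\eps_{\da\db}\,\phi\bar\phi .
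\end{equation}
In $(T_2T_1\cD)\,\cR$ there are two contributions. The entry $-x_2\lambda^b_\beta\phi_{bc}$ of $-T_2\cD$ multiplies $-wy_1y_2F^-_{12}$, and $\Lambda_1$ multiplies $\zeta F^+_{12}F^-_{12}$. Their sum is
\begin{equation}
-\bigl(\tfrac14w\,x_2y_1y_2+\zeta\bigr)\,\lambda^a_\beta\,\eps_{\da\db}\,\phi\bar\phi .
\end{equation}
Equating the two expressions and using $x_1-y_2=(1-w)x_1y_2$, we obtain
\begin{equation}
\zeta=\tfrac14w\,x_2y_1(x_1-y_2)=\tfrac14w(1-w)\,x_1x_2y_1y_2 .
\end{equation}

\end{document}
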